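\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\title{Tight Bounds for Embedding Bounded Treewidth Graphs into Distributions over Excluded Minor Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carroll and Goel proved that some $n$-vertex graphs of treewidth $k+1$ need distortion $\Omega(\log n/(k^3\log k))$ in every embedding into a distribution over graphs excluding a $k$-vertex minor.

We raise this bound to $1+\Omega(\log n/k)$ for $n\ge100k^4$, using graphs of treewidth $k-1$. For the minor $K_k$, this is the least treewidth at which any distortion is needed. We also prove a matching upper bound: every graph of treewidth $k-1$ embeds into a distribution over graphs of treewidth $k-2$ with distortion $1+O(\log n/k)$. Thus lowering the treewidth from $t$ to $t-1$ costs exactly $1+\Theta(\log n/t)$.

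For every larger source treewidth $t$, we determine the optimal distortion to within a factor $O(\log^2t)$.
\end{abstract}

\section{Introduction}

A common way to solve a problem on a complicated {\em source} metric is to move it to a simpler, randomly chosen {\em target} metric. Bartal~\cite{Bartal96} developed this method for trees, and Fakcharoenphol {\em et al.}~\cite{FRT} showed that trees always achieve distortion $O(\log n)$. Gupta {\em et al.}~\cite{GNRS} proved that this is optimal even for sources of treewidth 2.

Carroll and Goel~\cite{CG} asked whether other excluded minor families do better. They showed that if the target excludes a minor with $k$ vertices, then some sources of treewidth $k+1$ need distortion $\Omega(\log n)$. With the dependence on $k$ made explicit, their proof gives $\Omega(\log n/(k^3\log k))$. Chakrabarti {\em et al.}~\cite{CJLV} extended the impossibility to source families closed under 2-sums. In particular, for fixed $t$, treewidth $t$ cannot be lowered to $t-1$ with constant distortion (see also~\cite{LS}).

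The dependence on $k$ decides how rich the target must be before it becomes useful. For targets of treewidth $k$, Filtser and Le~\cite{FL} obtained $\Omega(\log n/(k^2\log k))$ from a recursive planar construction. Carroll and Goel obtained $\Omega(\log n/k)$ for these targets from the grid. However, the grid has treewidth $\sqrt n$, and it already excludes $K_5$. On the positive side, the line of work~\cite{CLPP,CCCLPP} recently led to Le's theorem~\cite{Le} that graphs excluding a fixed minor embed into treewidth $O(\log n/\epsilon)$ with distortion $1+\epsilon$. The hidden constant depends on the minor, so this theorem does not take a graph below its own treewidth.

Let $D(n,t,k)$ be the least distortion with which every graph having at most $n$ vertices and treewidth at most $t$ embeds into a distribution over $K_k$-minor-free graphs. Clearly $D(n,t,k)=1$ for $t\le k-2$. Our main result settles the first nontrivial case, with absolute constants:
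\begin{equation}\label{eq:main}
D(n,k-1,k)=1+\Theta\!\left(\frac{\log n}{k}\right)\qquad\text{for all } k\ge3,\ n\ge100k^4 .
\end{equation}
The lower bound (Theorem~\ref{thm:lower}) holds for every excluded minor with $k$ vertices. The upper bound (Theorem~\ref{thm:upper}) uses targets of treewidth $k-2$ and no extra vertices. We know of no earlier general upper bound below $O(\log n)$ for lowering the treewidth by one.

We then consider all $t\ge k-1$. With $s=t-k+2$ and $n\ge100t^4$, we show that
\begin{equation}\label{eq:gap}
\Omega\!\left(\frac{s\log n}{t\log t}\right)\le D(n,t,k)-1\le O\!\left(\frac{s\log t\log n}{t}\right).
\end{equation}
The factor $\log t$ in the upper bound disappears when $s\log n\le t$. Hence for sources of treewidth $k+1$, as in~\cite{CG}, the bound $1+\Omega(\log n/k)$ is tight when $\log n=O(k)$, and is always tight up to a factor $O(\log k)$.

\subsection{Techniques}

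As in~\cite{GNRS,CG,CJLV}, our lower bound adds up losses from many scales of a recursive graph. Replacing each edge by a gadget multiplies the size by a polynomial in $t$ at every scale, and so loses a factor $\log t$. We instead replace long paths, gluing parallel copies at regularly spaced points in a manner reminiscent of Laakso's spaces~\cite{Laakso}. The copies receive very unequal weights. This lets the size grow by only a constant factor per scale, while each scale still costs the target $\Omega(1/t)$.

The upper bound starts from a hierarchy of clusters built by region growing~\cite{Bartal04,FRT}. Like~\cite{CLPP,CCCLPP,Le}, we detach some clusters and reroute the edges leaving them. Those papers can afford to add cluster centers to the bags, whereas we must shrink every full bag. We color the clusters with $t$ colors so that each full bag sees every color, and detach one color class. A detached cluster communicates with the rest of the graph through an older sibling, and so takes no room in the bag.

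\section{Definitions and Preliminaries}

Graphs are connected and have positive edge lengths, and logarithms are to base 2. We write $d$ for the metric of the source graph $G$. A target $H$ containing $V(G)$ {\em dominates} $G$ if $d_H\ge d$ on $V(G)$. A distribution over dominating targets has {\em distortion} $D$ if $\E\,d_H(u,v)\le D\,d(u,v)$ for all $u,v$. It suffices to check this on edges. For an edge $e=uv$ we write $d(e)=d(u,v)$ and $x(e)=d_H(u,v)$.

By the minimax principle, distortion $D$ is achievable with a finite family of targets if and only if, for all weights $c(e)\ge0$, some target in the family has $\sum c(e)x(e)\le D\sum c(e)d(e)$. The ``only if'' direction holds for any family.

A {\em tree decomposition} assigns bags of vertices to the nodes of a tree, so that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The {\em treewidth} is the least possible maximum bag size, minus one. Graphs of treewidth at most $k-2$ exclude $K_k$. Gluing graphs in a tree-like pattern at single vertices preserves a bound on treewidth.

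We use a variant of the method of~\cite{RR,CG} for finding minors in the target. Call two sets of edges of $G$ {\em far} if, for every $e$ in one and $e'$ in the other, some endpoints of $e$ and $e'$ are at distance more than $x(e)+x(e')$ in $G$.

\begin{lemma}\label{lem:far}
Let $H$ dominate $G$ and let $F$ be a graph. Suppose $G$ has a connected edge set $X_a$ for each vertex $a$ of $F$, and a connected edge set $M_{ab}$ touching $X_a$ and $X_b$ for each edge $ab$ of $F$. Suppose any two of these sets are far, except for $M_{ab}$ paired with $X_a$ or $X_b$. Then $F$ is a minor of $H$.
\end{lemma}
\begin{proof}
Map each edge to a shortest path in $H$ between its endpoints. Connected sets have connected images, and by domination far sets have disjoint images. The image of $M_{ab}$ contains a path joining the images of $X_a$ and $X_b$.
\end{proof}

\section{The Lower Bound}

\subsection{Outline}

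We build a gadget in which $t$ {\em hubs} are joined by many {\em spiders}. To avoid a $K_{t+1}$ minor, the target must separate some spiders from some hubs. A few heavy spiders make it expensive to remove a few hubs, and many light spiders make it expensive to remove many. Every spider is a union of long paths, and we replace pieces of these paths by smaller gadgets. Until Theorem~\ref{thm:lower}, $t$ exceeds a suitable absolute constant.

\subsection{Results}

\paragraph{The gadget.}
Define $\ell$ and $I$ by $16^{\ell-1}<t\le16^\ell$ and $4^{I+1}<t\le4^{I+2}$, and put $P=16^\ell$. Each point of the gadget has a {\em position} in $[0,P]$. There are $t$ hubs at distinct integer positions. We choose these to include all multiples of 16, with at most $t/2+1$ in each closed half of $[0,P]$.

For $0\le i\le I$ there are $16^{i+2}$ spiders of {\em tier} $i$. A spider consists of $\ell+1$ copies of $[0,P]$, called its {\em rails}, of {\em heights} $0,\dots,\ell$. They are attached as follows.
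\begin{enumerate}
\item Rail $h$ passes through each hub whose position is a multiple of $16^h$.
\item For $h<\ell$, rails $h$ and $h+1$ are identified at each odd multiple of $16^h/2$. These are the {\em glue points}.
\end{enumerate}
Hubs and glue points are called {\em junctions}. The junctions on rail $h$ have distinct positions, all multiples of $\max(1,16^{h-1})/2$.

We choose a random rail as follows. Pick tier $i<I$ with probability $2^{-i-1}$, and otherwise tier $I$. Pick a uniform spider of that tier. Independently, pick height $h<\ell$ with probability $2^{-h-1}$, and otherwise height $\ell$. Let $\mu(\sigma)$ and $\mu(\lambda)$ be the probabilities of a spider $\sigma$ and a rail $\lambda$. Since $\log(1/\mu(\lambda))\le5i+h+10$, we have
\begin{equation}\label{eq:entropy}
\E\log(1/\mu(\lambda))\le16 .
\end{equation}

\paragraph{The graph.}
Fix $L\ge1$ and put $\varepsilon=2^{-14}256^{-L}$. A {\em word} $w$ is a sequence of rails, and $\mu(w)$ is the product of their probabilities. Call $w$ {\em refined} if its length is less than $L$ and $\mu(w)\ge2^{-32L}$. Call $w$ a {\em leaf} if it is not refined but all its proper prefixes are. The leaves have total weight 1. By~\eqref{eq:entropy} and Markov's inequality, for each $j<L$ the refined words of length $j$ have total weight at least $1/2$.

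Let $w$ be refined of length $j$, and let $J$ be one of the $256^j$ equal subintervals of $[0,P]$. To build $G(w,J)$, scale the gadget by $256^{-j}$, place it over $J$, and cut $J$ into 256 equal intervals $J'$. The {\em vertices} of a rail are its junctions and its points over the ends of these intervals. Treat each rail $\lambda$ as follows.
\begin{itemize}
\item If $w\lambda$ is a leaf, subdivide $\lambda$ into edges of length $\varepsilon$.
\item Otherwise, replace the part of $\lambda$ over each $J'$ by $G(w\lambda,J')$. Identify each vertex of that part with the hub of $G(w\lambda,J')$ at the same position.
\end{itemize}
The required hubs exist. In the units of the current gadget, vertices lie at multiples of $1/2$, and the smaller gadgets have hubs at all multiples of $1/16$.

Let $G=G(\emptyset,[0,P])$. Its edges split into paths of length $P$, one for each leaf, and position is a 1-Lipschitz function on $G$. Give each edge $e$ the weight $\mu(e)$ of its leaf, so that $\sum\mu(e)\varepsilon=P$. There are at most $L2^{32L}$ refined words and $O(t^2\log t)$ rails. Hence
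\begin{equation}\label{eq:size}
|V(G)|=O(t^3\log t)\cdot2^{41L}.
\end{equation}

\begin{lemma}\label{lem:width}
Each $G(w,J)$ has a tree decomposition of width at most $t$ with a bag containing all its hubs.
\end{lemma}
\begin{proof}
We use induction, and work in the units of the gadget. Start with the bag of all hubs. For each spider, attach a bag containing the hubs and the midpoint $z$ of rail $\ell$. All other rails pass through the hub at $P/2$, so the two halves of the spider share only that hub and $z$.

To this bag attach one bag for each half. It contains the hubs of the half and the spider's vertices over the ends of the intervals $J'$ in the half, including $z$. Its size is at most $t/2+1+129(\ell+1)\le t+1$.

To the bag of a half, attach for each of its intervals $J'$ a bag with all vertices of the spider over $J'$. Each half-integer position carries at most one hub and one glue point of the spider. So this bag has size at most $P/64+2\ell+4\le t+1$.

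Finally, for each rail $\lambda$ of the spider, attach to the bag of $J'$ the hub bag of $G(w\lambda,J')$. If $w\lambda$ is a leaf, attach instead decompositions of width 2 for the subdivided paths.
\end{proof}

The next lemma explains the tiers.

\begin{lemma}\label{lem:clique}
Let $F$ be a bipartite graph between the hubs and the spiders. Suppose each spider $\sigma$ misses at most $2Y_\sigma^2$ hubs, where $Y_\sigma\ge0$ and $\sum\mu(\sigma)Y_\sigma<1/8$. Then $F$ has a $K_{t+1}$ minor.
\end{lemma}
\begin{proof}
The average of $Y_\sigma$ over tier $i$ is less than $2^{i-2}$. So at least half the spiders of tier $i$ miss fewer than $4^i$ hubs. Call these spiders {\em good}. Call a hub {\em $i$-bad} if more than a quarter of the good spiders of tier $i$ miss it. Fewer than $4^{i+1}$ hubs are $i$-bad, and none is $0$-bad. The {\em rank} of a hub is the largest $i\le I$ such that it is not $j$-bad for any $j\le i$. At most $4^{i+2}$ hubs have rank $i$.

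Set aside one good spider of tier 0. It is adjacent to every hub. Now give each hub $a$, of rank $i$ say, some unused good spiders of tier $i$. First give it one adjacent to $a$. For each hub $b$ of rank at least $i$ that this spider misses, give $a$ another one adjacent to both $a$ and $b$.

This uses at most $4^i\cdot4^{i+2}+1$ spiders of tier $i$ in all. Each choice has at least $16^{i+2}/4$ candidates, so we never run out. The hubs with their spiders, and the spider set aside, form $t+1$ disjoint, connected, pairwise adjacent sets.
\end{proof}

Call a leaf $w\lambda\lambda_1\lambda_2\cdots$ {\em faithful} to $w\lambda$ if each $\lambda_i$ has height at most $2i-1$. In the units of $G(w,J)$, the rail $\lambda_i$ then passes through hubs at all multiples of $1/16$. By induction on $i$, the path of a faithful leaf passes through every junction of $\lambda$ in $G(w,J)$. A random leaf extending $w\lambda$ is faithful with probability at least $1-\sum_{i\ge1}4^{-i}=2/3$.

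\begin{lemma}\label{lem:gadget}
Let $H$ be $K_{t+1}$-minor-free and dominate $G$. Let $w$ be refined of length $j$, and consider some $G(w,J)$. For each rail $\lambda$, of height $h(\lambda)$, choose a leaf faithful to $w\lambda$. Let $n_\lambda$ count the edges $e$ of this leaf over $J$ with $x(e)\ge2^{-13}16^{h(\lambda)}256^{-j}$. Then
\[
\sum_\lambda\mu(\lambda)\,8^{h(\lambda)}n_\lambda\ge1/16 .
\]
\end{lemma}
\begin{proof}
Rescale to the units of the gadget and identify each rail with its chosen path. Call the counted edges {\em long}. In each spider, the {\em leg} of a hub is the stretch of rail 0 of length $1/2$ to its right, or to its left for the hub at $P$. Let $J_h$ be the interval between consecutive multiples of $16^h$ that contains this leg. For $h\ge1$, the {\em core} of $J_h$ is the part of rail $h$ over $J_h$ with length $16^{h-1}/2$ removed from each end. It contains the glue point at the midpoint of $J_{h-1}$. So the leg and the cores of $J_1,\dots,J_\ell$ form a connected set, and $J_\ell=[0,P]$ for every hub.

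Say the spider {\em holds} the hub if, for every $h$, rail $h$ has no long edge over $J_h$. A long edge on rail $h$ affects at most $2\cdot16^h$ hubs. Put $Y_\sigma=\sum_{\lambda\in\sigma}4^{h(\lambda)}n_\lambda$. Then $\sigma$ holds all but at most $2Y_\sigma^2$ hubs. We will show that the bipartite graph of this relation, without its isolated vertices, is a minor of $H$. Lemma~\ref{lem:clique} then gives $\sum\mu(\sigma)Y_\sigma\ge1/8$. This suffices, since $\mu(\lambda)\ge2^{-h(\lambda)-1}\mu(\sigma)$ for $\lambda\in\sigma$.

Let $f(y)$ be the distance in $G$ from $y$ to the nearest hub of this gadget. On a leg, $f$ is the distance along the leg, because hubs have integer positions. On a core of height $h$ we claim that
\[
f\ge\max(1,16^{h-2})/2 .
\]
Indeed, the subgraph replacing a rail meets the rest of $G$ only at the junctions of that rail. Consider a path from the core to a hub. If the first junction it meets is a hub, its length is at least $16^{h-1}/2$. Otherwise it meets a glue point of rail $h$, and later a different junction of rail $h-1$, $h$ or $h+1$. The positions of these two junctions differ by at least $\max(1,16^{h-2})/2$.

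Divide each leg into {\em inner}, {\em middle} and {\em outer} parts, at distances $1/8$ and $3/8$ from its hub. Use only the legs and cores belonging to pairs in which the spider holds the hub. For a hub $a$, let $X_a$ be the union of its inner parts. For a spider $\sigma$, let $X_\sigma$ be the union of its outer parts and cores. Let $M_{a\sigma}$ be the middle part. Every leg edge used has $x(e)<2^{-13}$. Every edge used outside the inner parts has $x(e)<f(y)/16$ at both of its endpoints $y$. The following three observations verify the hypothesis of Lemma~\ref{lem:far}.
\begin{itemize}
\item Non-inner parts of different spiders are far. A path between points $y,y'$ of these parts passes through a hub, so it has length at least $f(y)+f(y')$.
\item An inner part is far from any outer part or core. Here $f\le1/8$ on the former and $f\ge3/8$ on the latter.
\item Inner or middle parts belonging to different hubs are far, since their positions differ by at least $1/4$.\qedhere
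\end{itemize}
\end{proof}

We can now add up the scales.

\begin{theorem}\label{thm:lower}
Let $M$ have $k\ge3$ vertices and let $n\ge100k^4$. There is an unweighted graph with at most $n$ vertices and treewidth at most $k-1$ such that every embedding into a distribution over dominating $M$-minor-free graphs has distortion $1+\Omega(\log n/k)$.
\end{theorem}
\begin{proof}
Put $t=k-1$. The targets exclude $K_{t+1}$. For bounded $t$ the claim is the case $s=1$ of Theorem~\ref{thm:gaplower}, whose proof is independent of this section. For large $t$, by~\eqref{eq:size} we may take $L=\Omega(\log n)$ in the construction above. All edges of $G$ have the same length, and Lemma~\ref{lem:width} bounds the treewidth.

Fix a target $H$. If the leaf of $e$ has more than $j$ letters, let $h$ be the height of letter $j+1$ and put
\[
\gamma_j(e)=8^h\,256^{-j}\cdot\mathbf 1\bigl[x(e)\ge2^{-13}16^h256^{-j}\bigr].
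\]
Otherwise put $\gamma_j(e)=0$. Apply Lemma~\ref{lem:gadget} with leaves drawn according to $\mu$, conditioned on being faithful. Taking expectations gives
\[
\sum_{e\in G(w,J)}\mu(e)\gamma_j(e)\ge\frac23\cdot\frac1{16}\cdot\mu(w)\,256^{-j}.
\]
Summing over $J$ and over refined $w$ of length $j$, we get $\sum_e\mu(e)\gamma_j(e)\ge1/48$ for each $j<L$.

For a fixed edge $e$, group the terms $\gamma_j(e)$ by $h$. Each group is bounded by a geometric series, so
\[
\sum_j\gamma_j(e)\le\sum_{h\ge0}2^{-h}\cdot2^{14}x(e)=2^{15}x(e).
\]
The left side vanishes unless $x(e)\ge2\varepsilon$, so it is at most $2^{16}(x(e)-\varepsilon)$. Therefore $\sum\mu(e)(x(e)-\varepsilon)=\Omega(L)$, whereas $\sum\mu(e)\varepsilon=P<16t$. The minimax principle finishes the proof.
\end{proof}

\section{A Matching Upper Bound}

\subsection{Outline}

Let $G=(V,E)$ have treewidth at most $t$, where $t\ge2$. We take a hierarchy of clusters and mark each cluster with probability at most $2/t$. Contracting the marked clusters splits $G$ into pieces joined at single vertices. In each piece we then remove one contracted cluster from every bag that is still too large.

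\subsection{Results}

Complete $G$ to a chordal graph with cliques of size at most $t+1$, and give each edge $uv$ length $d(u,v)$. The metric is unchanged. The elimination tree of a perfect elimination ordering is a rooted spanning tree $T$ of $G$ in which every edge of $G$ joins an ancestor to a descendant. Let $B_x$ consist of $x$ and its neighbors that are ancestors of $x$. The sets $B_x$ are cliques and form a tree decomposition on $T$. Call $x$ {\em full} if $|B_x|=t+1$.

We use two standard facts. First, $B_x\setminus\{x\}$ separates $x$ and its descendants from all other vertices. Second, a connected set $K$ has a {\em top} vertex, which is an ancestor of all its other vertices, and the nodes whose bags meet $K$ form a subtree rooted at this top.

A {\em hierarchy} is a laminar family of connected sets, called clusters, that includes $V$ and all singletons. It forms a tree under inclusion. Each cluster $K\ne V$ carries a number $r(K)$ that is at least the diameter of the subgraph induced by its parent. A set {\em cuts} an edge if it contains exactly one endpoint. The following lemma is the region growing argument of~\cite{Bartal04,FRT}. We include it because we need diameters in induced subgraphs.

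\begin{lemma}\label{lem:hier}
For any weights $c(e)\ge0$ with $W=\sum c(e)d(e)>0$, some hierarchy satisfies
\[
\sum_e c(e)\sum_{K\text{ cuts }e}r(K)\le64\,W\ln(2n).
\]
\end{lemma}
\begin{proof}
For $y\in X\subseteq V$, let $\vol_X(y,\rho)$ be $W/n$ plus the $c$-weighted length of the portions of edges within distance $\rho$ of $y$ in $G[X]$. Put $\phi(X,\rho)=\max_y\vol_X(y,\rho)$. This is monotone in $X$ and $\rho$, and lies in $[W/n,2W]$.

We split a cluster $K$ of induced diameter at most $2\Delta$ at {\em scale} $\Delta$ as follows. Let $X$ be the part of $K$ not yet removed, and let $y$ maximize $\vol_X(y,\Delta/4)$. The derivative of $\vol_X(y,\rho)$ is at least the weight of the edges leaving the ball of radius $\rho$ in $G[X]$. So for some $\rho\in[\Delta/4,\Delta/2]$, this ball $B$ satisfies
\[
\Delta\cdot c(B,X\setminus B)\le4\vol_X(y,\rho)\ln\frac{\vol_X(y,\Delta/2)}{\vol_X(y,\Delta/4)}\le4\vol_X(y,\rho)\ln\frac{\phi(K,\Delta/2)}{\phi(B,\Delta/4)} .
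\]
Remove $B$ and repeat. Then split each ball at scale $\Delta/2$, and continue until only singletons remain. A set $B$ that first appears at scale $\Delta$ gets $r(B)=2\Delta$.

Charge the right side to $y$, in proportion to $W/n$, and to the edges of $G[X]$ touching $B$, in proportion to $c(e)d(e)$. For each vertex or edge, the logarithms telescope along nested balls to at most $\ln(2n)$. Thus $\sum c(e)\Delta(e)\le8W\ln(2n)$, where $\Delta(e)$ is the scale at which $e$ is first cut. Finally, $\sum_{K\text{ cuts }e}r(K)\le8\Delta(e)$.
\end{proof}

\paragraph{Coloring.}
Fix a hierarchy. For a non-root vertex $v$, let $K_v$ be the largest cluster with top $v$, let $P_v$ be its parent, and put $r_v=r(K_v)$. An {\em elder sibling} of $K_v$ is a child of $P_v$ whose top is a proper ancestor of $v$. Say that $v$ is {\em live} at $x$ if $B_x$ meets both $K_v$ and an elder sibling of $K_v$. Since $P_v$ is connected and its top lies above $v$, it meets $B_v\setminus\{v\}$, so $v$ is live at $v$. The nodes at which $v$ is live form a subtree rooted at $v$.

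Consider the children of any cluster that meet $B_x$. All except the one with the highest top have the form $K_v$ with $v$ live at $x$. Summing over clusters gives the following count.
\begin{quote}
$(*)$ If a cluster $K$ contains $j\ge1$ vertices of $B_x$, then exactly $j-1$ vertices $v$ live at $x$ have $K_v\subsetneq K$.
\end{quote}
In particular, at most $t$ vertices are live at any node, and exactly $t$ are live at a full node. Working down from the root, color the non-root vertices with $t$ colors so that vertices live at the same node get different colors. Every color is then live at every full node.

For each non-root $x$, fix a vertex $\hat x$ live at $x$ with $B_x\subseteq P_{\hat x}$. One exists, because the smallest cluster containing $B_x$ has at least two children meeting $B_x$.

Let $S_v$ be the union of $K_v$ and the components of $G-K_v$ that do not contain the root.

\begin{lemma}\label{lem:sets}
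Let $u,v$ be non-root vertices.
\begin{enumerate}
\item[(a)] Both $S_v$ and its complement are connected. The top of $S_v$ is $v$, and $S_v$ avoids the elder siblings of $K_v$. Every vertex of $S_v$ with a neighbor outside $S_v$ lies in $K_v$.
\item[(b)] If $K_v\subseteq S_u$, then $S_v\subseteq S_u$. The sets $S_v$ form a laminar family.
\item[(c)] If $S_v\subsetneq S_u$ and $v$ is live at $x$, then $B_x\cap P_v\subseteq S_u$. In particular $|B_x\cap S_u|\ge2$.
\item[(d)] If $S_u$ meets $P_v$ and $S_v\not\subseteq S_u$, then $P_u\subseteq P_v$.
\item[(e)] Let $v$ be live at a full node $x$ with $|B_x\setminus S_u|\le1$. Then $S_v\subsetneq S_u$, unless $|B_x\setminus S_u|=1$ and $v=\hat x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The complement of $S_v$ is the root component of $G-K_v$. It contains every vertex outside the subtree of $v$, and hence every elder sibling. The rest is immediate.

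(b) If $K_v\subseteq S_u$, the complement of $S_u$ is connected, contains the root and avoids $K_v$. So it avoids $S_v$. Now suppose $K_v\not\subseteq S_u$ and $K_u\not\subseteq S_v$. Then $K_u$ and $K_v$ are disjoint, and by connectivity $K_v\cap S_u=K_u\cap S_v=\emptyset$. So $S_u$ lies in the component of $G-K_v$ containing $K_u$, which is the complement of $S_v$.

(c) If $K_v\subsetneq K_u$, then $P_v\subseteq K_u$. Otherwise $v\in S_u\setminus K_u$, so $B_v\subseteq S_u$ by (a). The complement of $S_u$ is connected and contains the root, so it contains no descendant of $v$. Hence $B_x\subseteq S_u$.

(d) By (b), $P_v\not\subseteq S_u$. Being connected, $P_v$ meets $K_u$. So $K_u\subsetneq P_v$.

(e) If $B_x\subseteq S_u$, then $S_u$ meets both $S_v$ and an elder sibling of $K_v$, and we apply (a) and (b). Otherwise $K_u$ contains $t$ vertices of the clique $B_x$, by (a). By $(*)$, all but one of the $t$ live vertices $v$ have $K_v\subsetneq K_u$. The exception is $\hat x$, since $P_{\hat x}\not\subseteq K_u$.
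\end{proof}

\paragraph{Marking.}
Choose a color $a$ uniformly at random. Working down from the root, {\em mark} a non-root vertex $x$ if either
\begin{enumerate}
\item[(i)] $x$ has color $a$, or
\item[(ii)] $\hat x$ has color $a$, and some marked $u$ has $S_x\subsetneq S_u$ and $B_x\not\subseteq S_u$.
\end{enumerate}
Each vertex is marked with probability at most $2/t$.

Let $S$ be either $V$ or a set $S_u$ with $u$ marked. The {\em members} of $S$ are the marked vertices $w$ for which $S_w$ is maximal among the marked sets properly contained in $S$. Form the {\em piece} $\Gamma_S$ from $G$ by contracting $S_w$ to a vertex $z_w$ for each member $w$. If $S=S_u$, also contract $V\setminus S_u$ to a vertex $z_u$. We regard $z_w$ as {\em located} at $w$, and each original vertex as located at itself. From now on, the length of any edge is the distance between the locations of its ends. (We temporarily allow length zero.) All graphs built this way are dominating.

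The images $\bar B_x$ of the bags are cliques and form a tree decomposition of $\Gamma_S$. For a member $w$, let $A_w$ be the set of nodes $x$ such that $w$ is live at $x$ and no other member of $S$ lies on the path of $T$ from $w$ to $x$. Each $A_w$ is a subtree rooted at $w$. These subtrees are disjoint, and $z_w\in\bar B_x$ for $x\in A_w$.

\begin{lemma}\label{lem:cover}
If $|\bar B_x|=t+1$, then $x\in A_w$ for some member $w$ of $S$.
\end{lemma}
\begin{proof}
The node $x$ is full, at most one vertex of $B_x$ lies outside $S$, and each member's set contains at most one vertex of $B_x$. By Lemma~\ref{lem:sets}(c), any marked $v$ that is live at $x$ and has $S_v\subsetneq S$ is therefore a member. Let $v$ be the vertex of color $a$ live at $x$.

Suppose $S_v\subsetneq S$, so that $v$ is a member. We claim that $x\in A_v$. Otherwise another member $w$ lies on the path from $v$ to $x$. As $v$ is live at $w$, the color of $w$ is not $a$. So $w$ was marked by rule (ii), with $\hat w=v$ and some marked $u$. Since $w$ is a member of $S$, we have $S\subseteq S_u$, and so $S_v\subsetneq S_u$. Part (c) gives $B_w=B_w\cap P_v\subseteq S_u$, contrary to rule (ii).

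Otherwise $S=S_u$ for some $u$, and part (e) gives $|B_x\setminus S_u|=1$ and $v=\hat x$. We have $x\in S_u$, since otherwise $B_x\setminus\{x\}\subseteq S_u$ would separate $x$ from the root in the complement of $S_u$. Also $x\ne u$, since $|B_u\cap S_u|=1<t$. Thus $S_x\subsetneq S_u$, and rule (ii) marks $x$. So $x$ is a member, and $x\in A_x$.
\end{proof}

\begin{lemma}\label{lem:evict}
There is a graph $H_S$ of treewidth at most $t-1$ on the vertices of $\Gamma_S$ with the following property. For each edge of $\Gamma_S$, the distance in $H_S$ between its ends exceeds its length by at most $\sum5r_w$, summed over the ends $z_w$ for which $w$ is a member of $S$.
\end{lemma}
\begin{proof}
{\em Detours.} Let $w$ be a member and let $x\in A_w$. Some elder sibling $K$ of $K_w$ meets $B_x$, and hence also $B_w$. Among the paths in $G[K]$ from $B_w$ to $B_x$ of length at most $r_w$, let $q_0,\dots,q_m$ have the fewest edges. By the triangle inequality this path has no chords. Bags are cliques and separators, so each edge of the path lies in a bag on the path of $T$ from $w$ to $x$. By Lemma~\ref{lem:sets}(a) and (c), all $q_i$ lie in $S\setminus S_w$.

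Suppose $q_i\in S_{w'}$ for another member $w'$. Then $w'$ is an ancestor of $x$. By the definition of $A_w$ it lies above $w$, and so $z_{w'}\in\bar B_w$. Also $P_{w'}\subseteq P_w$, by part (d). Let $q_j$ be the last vertex of the path whose image lies in $\bar B_w$. It follows that $q_{j+1},\dots,q_m$ are not contracted.

{\em New bags.} We define bags $B'_x$ from the root down. To get $B'_x$ from $\bar B_x$, delete $z_w$ if $x\in A_w$, and replace every other $z_w$ with $w$ a member by its {\em proxy}. All remaining vertices are their own proxies.

The proxy of $z_w$ is chosen when we pass from a node $p\in A_w$ to a child $x\notin A_w$ with $z_w\in\bar B_x$. It is the proxy in $B'_p$ of the image of $q_m$, the end of the detour for $w$ and $p$. This exists because only $z_w$ is deleted at $p$. It stays fixed throughout the subtree of $x$. By induction and the inclusion $P_{w'}\subseteq P_w$ above, it is located in $P_w$.

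By Lemma~\ref{lem:cover}, $|B'_x|\le t$. For non-root $x$, every vertex of $B'_x$ other than $x$ belongs to the parent bag. So making each $B'_x$ a clique gives a graph of treewidth at most $t-1$. To finish $H_S$, attach each $z_w$ as a leaf to the proxy in $B'_w$ of the image of $q_0$, taken from the detour for $x=w$. This proxy is also located in $P_w$.

{\em Distances.} We claim that whenever $z_w\in\bar B_x$, some vertex of $B'_x$ located in $P_w$ is within $4r_w$ of $z_w$ in $H_S$. For $x\in A_w$, go from $z_w$ to its neighbor in $B'_w$. Move inside $B'_w$ to the proxy of the image of $q_j$, which does not change between $w$ and $x$. If $j<m$, step to $q_{j+1}$, and then follow the detour to $q_m$. All vertices visited are located in $P_w$, so each of these four stages has length at most $r_w$. For $x\notin A_w$, the proxy of $z_w$ is the end of such a walk. This proves the claim.

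Every edge of $\Gamma_S$ lies in some $\bar B_x$, and $B'_x$ is a clique. Replacing an end $z_w$ by the vertex from the claim costs $4r_w$ and moves its location by at most $r_w$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $t\ge2$. Every $n$-vertex graph of treewidth at most $t$ embeds with distortion $1+O(\log n/t)$ into a distribution over dominating graphs of treewidth at most $t-1$ on the same vertex set.
\end{theorem}
\begin{proof}
Each $z_w$ occurs in two of the graphs $H_S$. Gluing at these vertices gives a graph $H$ of treewidth at most $t-1$. In $H_{S_w}$ the vertices $z_w$ and $w$ are joined by an edge of length zero. We contract these edges at the end, leaving the vertex set $V$.

Let $e=yy'$ be an edge of $G$. List $y$, then the vertices $z_w$ for the marked sets containing only $y$, in increasing order, then those for the marked sets containing only $y'$, in decreasing order, and finally $y'$. Consecutive terms are adjacent in some piece. For each listed $w$, the cluster $K_w$ cuts $e$ by Lemma~\ref{lem:sets}(a), and $w$ is within $r_w$ of the end of $e$ in $K_w$. So this walk has length at most $d(e)+2\sum r_w$. Lemma~\ref{lem:evict} adds at most $5\sum r_w$. Hence
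\[
\E\,x(e)\le d(e)+\frac{14}{t}\sum_{K\text{ cuts }e}r(K).
\]
Given weights $c$, use the hierarchy of Lemma~\ref{lem:hier}. Some color then gives $\sum c(e)x(e)\le(1+O(\log n/t))\sum c(e)d(e)$. There are only finitely many graphs on $V$ with edge lengths given by $d$, so the minimax principle applies.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove~\eqref{eq:main}.

\section{Larger Treewidth}

\subsection{Outline}

We now prove~\eqref{eq:gap}. The lower bound uses ordinary edge replacement, as in~\cite{CG}, with a gadget that survives the loss of many edges. The upper bound iterates Theorem~\ref{thm:upper} on pieces small enough that the distortions multiply to a constant.

\subsection{Results}

\begin{theorem}\label{thm:gaplower}
Let $k\ge3$, $s=t-k+2\ge1$ and $n\ge100t^4$. Then $D(n,t,k)\ge1+\Omega(s\log n/(t\log t))$, even for unweighted sources.
\end{theorem}
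\begin{proof}
Take $K_{t,N}$ with $t$ hubs and $N=2t^2$ centers, and call its edges legs. Join a terminal $\alpha$ to $\lceil t/2\rceil$ of the hubs and a terminal $\beta$ to the others. This gadget has a decomposition of width $t$ with both terminals in one bag. Namely, use the bags consisting of the hubs and one center, a bag with the hubs and $\alpha$, and a bag with $\alpha$, $\beta$ and the neighbors of $\beta$.

Start with an edge of length 1. For $j=1,\dots,L$, replace every edge by a gadget with edges of length $4^{-j}$. Finally, subdivide each edge into 24 edges of length $\varepsilon$. The treewidth is at most $t$, and there are at most $24(3t^3)^L$ vertices. So we may take $L=\Omega(\log n/\log t)$. Let $\mu(e)$ be the probability that a uniformly random shortest path between the original terminals uses $e$. Then $\sum\mu(e)\varepsilon=1$.

Fix a dominating $K_k$-minor-free target and a gadget of level $j$. Choose a random shortest path across each of its legs. Call a leg {\em broken} if its path has an edge with $x(e)\ge4^{-j}/10$. Cut the unbroken paths into thirds, and assign the end thirds to the adjacent hub and center. A path between different legs passes through an end of each, and distinct vertices of the gadget are at least $4^{-j}$ apart. So the pairs of sets that must be far in Lemma~\ref{lem:far} are at distance at least $4^{-j}/3$. Hence the unbroken legs form a minor of the target.

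Suppose fewer than $sN/8$ legs are broken. Then fewer than $s/2$ hubs have more than $N/4$ broken legs, and some center $z$ has fewer than $s/8$ broken legs. Discard these hubs and the hubs missed by $z$. At least $t-s+1=k-1$ hubs remain, and any two of them share at least $t^2$ centers. Giving each pair its own center other than $z$ produces a $K_k$ minor, a contradiction.

So at least $sN/8$ legs are always broken. The random path defining $\mu$ crosses $4^{j-1}$ gadgets of level $j$, and in each it uses any given leg with probability at least $1/(tN)$. Therefore
\[
\sum_e\mu(e)\,4^{-j}\,\mathbf 1\bigl[x(e)\ge4^{-j}/10\bigr]\ge\frac{s}{32t}.
\]
Summed over $j$, the coefficient of $\mu(e)$ is at most $28(x(e)-\varepsilon)$. Thus $\sum\mu(e)x(e)\ge1+\Omega(sL/t)$.
\end{proof}

For the upper bound we need two known results.
\begin{itemize}
\item Any set $U$ of vertices lies in a weighted minor of $G$ with $O(|U|^4)$ vertices that preserves the distances within $U$~\cite{KZ}.
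\item Let $N$ be a nonempty subset of a finite metric space, and put $\delta(u)=d(u,N)$. The rounding procedure of~\cite{CKR} gives a random map $g$ into $N$ with $d(u,g(u))\le2\delta(u)$ and
\[
(\delta(u)+\delta(v))\Pr[g(u)\ne g(v)]=O(\log(2|N|))\,d(u,v).
\]
\end{itemize}

\begin{theorem}\label{thm:gapupper}
Let $1\le s<t$. Every $n$-vertex graph of treewidth at most $t$ embeds into a distribution over dominating graphs of treewidth at most $t-s$ with distortion $1+O(s\log t\log n/t)$. If $s\log n=O(t)$, the distortion is $1+O(s\log n/t)$.
\end{theorem}
\begin{proof}
If $s>t/2$, both claims follow from~\cite{FRT}. Otherwise, $s$ applications of Theorem~\ref{thm:upper} give distortion $(1+O(\log n/t))^s$, which proves the second claim. For the first, we may now assume $s\log n>t$, and by~\cite{FRT} also $s\log t\le t$.

Put $m=2^{\lceil t/s\rceil}$. By~\cite{KZ} and the second claim, any set of $O(tm)$ vertices embeds into treewidth $t-s$ with distortion at most an absolute constant $C$.

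For $X\subseteq V$ and $o\notin X$, we recursively build a target $H(X,o)$ containing $X\cup\{o\}$. For empty $X$ it is the single vertex $o$. Otherwise choose $U\subseteq X$ of size $O(tm)$ so that each component $Y$ of $G[X]-U$ has at most $|X|/m$ vertices and a set $N$ of at most $2t+2$ neighbors in $U$. To obtain $U$, take $O(m)$ separating nodes of a rooted tree decomposition, add their least common ancestors, and unite the bags. Embed $U\cup\{o\}$ with distortion $C$.

For each $Y$, define $f:Y\cup N\to N\cup\{o\}$ as follows. If $N$ is empty, put $f=o$. Otherwise take $\delta$ and $g$ as above, and an independent $\theta$ uniform in $[6,12]$. Put $f(u)=o$ if $d(u,o)\le\theta\delta(u)$, and $f(u)=g(u)$ otherwise. This map fixes $N$. For each $z\in N\cup\{o\}$, glue on $H(Y\cap f^{-1}(z),z)$ at $z$. The result is dominating and has treewidth at most $t-s$.

By induction, $\E\,d_H(u,o)\le2C\,d(u,o)$ for $u\in X$. This is clear if $u\in U$ or $f(u)=o$. Otherwise $d(u,f(u))\le d(u,o)/3$, and the route through $f(u)$ has expected length at most $(2C/3+4C/3)\,d(u,o)$.

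Now let $uv$ be an edge of $G[X]$. If both ends lie in $U$, it has expected length at most $C\,d(u,v)$. Otherwise both lie in some $Y\cup N$. If $f(u)=f(v)$, then either the edge passes to a recursive call, or one end is the gluing vertex and the previous paragraph applies. If $f(u)\ne f(v)$, the route through $f(u)$ and $f(v)$ has expected length $O(d(u,v)+\delta(u)+\delta(v))$.

Exactly one of $u,v$ is sent to $o$ only if $|d(u,o)-\theta\delta(u)|\le13\,d(u,v)$, and likewise with $u$ and $v$ exchanged. Together with the bound on $g$, this shows that the event $f(u)\ne f(v)$ contributes $O(\log t)\,d(u,v)$ in expectation. The recursion has depth $O(s\log n/t)$. Taking $o$ to be any vertex and $X=V\setminus\{o\}$ proves the theorem.
\end{proof}

\section{Conclusions}

For sources of treewidth $k-1$, the constant hidden in the $\Omega(\log n)$ lower bound of Carroll and Goel is of order exactly $1/k$. In particular, for $n\ge100k^4$, constant distortion is possible precisely when $k=\Omega(\log n)$. Here arbitrary $K_k$-minor-free targets do no better than targets of treewidth $k-2$, up to a constant factor in the excess distortion.

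We have not determined the exact order of $D(n,t,k)$ for all $t\ge k$. There the bounds in~\eqref{eq:gap} differ by a factor $O(\log^2t)$, and for constant $s$ a factor $O(\log t)$ remains when $\log n$ is much larger than $t$. The obstacle in Section~4 is that detaching several clusters at once can damage the detours of Lemma~\ref{lem:evict}.

\begin{thebibliography}{99}

\bibitem{Bartal96}
Y. Bartal, ``Probabilistic approximation of metric spaces and its algorithmic applications'', {\em FOCS}, 1996.

\bibitem{Bartal04}
Y. Bartal, ``Graph decomposition lemmas and their role in metric embedding methods'', {\em ESA}, 2004.

\bibitem{CKR}
G. Calinescu, H. Karloff, and Y. Rabani, ``Approximation algorithms for the 0-extension problem'', {\em SIAM J. Comput.}, 34 (2004).

\bibitem{CG}
D. E. Carroll and A. Goel, ``Lower bounds for embedding into distributions over excluded minor graph families'', {\em ESA}, 2004. Corrected version: arXiv:0807.4582.

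\bibitem{CJLV}
A. Chakrabarti, A. Jaffe, J. R. Lee, and J. Vincent, ``Embeddings of topological graphs: lossy invariants, linearization, and 2-sums'', {\em FOCS}, 2008.

\bibitem{CCCLPP}
H.-C. Chang, V. Cohen-Addad, J. Conroy, H. Le, Ma. Pilipczuk, and Mi. Pilipczuk, ``Embedding planar graphs into graphs of treewidth $O(\log^3n)$'', arXiv:2411.00216.

\bibitem{CLPP}
V. Cohen-Addad, H. Le, Ma. Pilipczuk, and Mi. Pilipczuk, ``Planar and minor-free metrics embed into metrics of polylogarithmic treewidth with expected multiplicative distortion arbitrarily close to 1'', arXiv:2304.07268.

\bibitem{FRT}
J. Fakcharoenphol, S. Rao, and K. Talwar, ``A tight bound on approximating arbitrary metrics by tree metrics'', {\em STOC}, 2003.

\bibitem{FL}
A. Filtser and H. Le, ``Low treewidth embeddings of planar and minor-free metrics'', arXiv:2203.15627.

\bibitem{GNRS}
A. Gupta, I. Newman, Y. Rabinovich, and A. Sinclair, ``Cuts, trees and $\ell_1$-embeddings of graphs'', {\em FOCS}, 1999.

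\bibitem{KZ}
R. Krauthgamer and T. Zondiner, ``Preserving terminal distances using minors'', arXiv:1202.5675.

\bibitem{Laakso}
T. Laakso, ``Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality'', {\em Geom. Funct. Anal.}, 10 (2000).

\bibitem{Le}
H. Le, ``Planar graphs embed into graphs with treewidth $O(\log n/\epsilon)$'', arXiv:2611.31072.

\bibitem{LS}
J. R. Lee and A. Sidiropoulos, ``Pathwidth, trees, and random embeddings'', arXiv:0910.1409.

\bibitem{RR}
Y. Rabinovich and R. Raz, ``Lower bounds on the distortion of embedding finite metric spaces in graphs'', {\em Discrete Comput. Geom.}, 19 (1998).

\end{thebibliography}
\end{document}
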